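\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bd}{\partial}
\newcommand{\bdT}{\partial_{\mathrm{T}}}
\newcommand{\dT}{d_{\mathrm{T}}}
\newcommand{\EE}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Folding a CAT(0) boundary by averaging]{Folding the boundary of a CAT(0) group by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Guralnik and Swenson: if $G$ acts geometrically on a CAT(0) space $X$, then some limit of elements of $G$ folds all of $\bd X$ onto the boundary sphere of a flat of maximal dimension. The limit is produced in one step, by averaging a triangle inequality. We also give a short proof of their characterization of virtually Abelian groups by invariant maximal incompressible sets. Neither proof uses $\pi$-convergence or join decompositions.
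\end{abstract}

\maketitle

\section{Introduction.}
The boundary of a CAT(0) space has two topologies. The cone topology is compact, so one can take limits of group elements in it. The Tits topology detects flats, but is seldom compact. Guralnik and Swenson \cite{GS} related the two by means of ultra-limits, with a view to Ballmann's rank rigidity conjectures.

Their paper has two principal results. Theorem A gives the `transversal' of its title, and theorem B is the one proved under the heading `The Main Theorem'. We reprove both in full, and use no result of \cite{GS} in doing so.

Throughout, $X$ is an unbounded proper CAT(0) space, $\dT$ is the Tits metric on $\bd X$, and $d$ is the geometric dimension of the Tits boundary $\bdT X$. An isometric action is \emph{geometric} if it is properly discontinuous and co-compact.

\subsection{Ultra-limits and folding}
Let $G$ act on $X$ by isometries. Each ultra-filter $\omega\in\beta G$ defines an operator on $\bd X$ by $T^\omega\xi=\lim_{g\to\omega}g\xi$, the limit being taken in the cone topology.

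\begin{thmA}[Guralnik--Swenson]
Let $G$ act geometrically on $X$, and let $F_0\subseteq X$ be any $(d+1)$-flat. There are a $(d+1)$-flat $F$ and $\omega\in\beta G$ such that $T^\omega(\bd X)=\bd F$ and $T^\omega$ restricts to an isometry of $\bd F_0$ onto $\bd F$. In particular, $\bd F$ meets every non-empty cone-closed $G$-invariant subset of $\bd X$.
\end{thmA}

The original proof composes $d+1$ operators. Each of them maps the boundary into a spherical suspension, by the $\pi$-convergence theorem of Papasoglu and Swenson \cite{PS}. An induction keeps track of the suspension points, and a join decomposition theorem for CAT(1) spaces identifies the final image.

Our proof takes place inside $X$. Move every point a distance $s$ towards a given point of $\bd X$. This map does not increase distances, and it shortens no distance by more than $2s$. Along an entire line it can therefore lose a total length of at most $2s$, so it is almost isometric near most points of $F_0$. Recentering at such points makes it exactly isometric on the limit flat $F$. The limiting ray then runs through flats parallel to $F$. As $F$ has maximal dimension, the ray ends in $\bd F$.

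Theorem A was used by Ricks \cite{Ric} to detect product splittings. The closest recent work we know of is by Cavallucci, Lytchak and Stadler \cite[Lemmas 3.1 and 3.3]{CLS1}. Using recurrence of parametrized flats, they retract $\bd X$ onto the boundary of a `minimal' flat, and then onto an incompressible subset of that sphere. The argument below treats an arbitrary flat and needs no recurrence. We have seen only excerpts of \cite{CLS1} and the account of it in \cite{CLS2}, so we do not offer a step-by-step comparison with its proofs.

\subsection{Invariant incompressible sets}
A set $A\subseteq\bd X$ is \emph{incompressible} if every $T^\omega$ preserves the Tits distances between points of $A$. It is \emph{non-degenerate} if it has more than one point.

\begin{thmB}[Guralnik--Swenson]
Let $G$ act geometrically on $X$. Then the following conditions are equivalent:
\begin{enumerate}
\item Some non-degenerate maximal incompressible set $A\subseteq\bd X$ is $G$-invariant.
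\item $G$ has a free Abelian subgroup $H$ of finite index, and $X$ contains a coarsely dense $H$-invariant flat with compact $H$-quotient.
\end{enumerate}
In this case the flat has dimension $d+1$, and $A=\bd X$ is a round sphere.
\end{thmB}

In \cite{GS} the group is also assumed to have higher rank, which we shall not need. The proof there establishes the convexity of maximal incompressible sets and their join decomposition along the `sphere of poles'. It continues by induction, using a splitting theorem of Ruane \cite{Rua}, and ends with Shalom's theorem \cite{Sha} on groups quasi-isometric to $\ZZ^n$. We show directly that $A$ fills the sphere of theorem A, and finish with Bieberbach's theorem.

\subsection{Overview of the paper}
Section \ref{sec:prelim} states the standard results we rely on. Section \ref{sec:fold} proves theorem A, and section \ref{sec:inc} proves theorem B. Section \ref{sec:disc} discusses the hypotheses and the origin of the ingredients.

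\section{Ultra-limits and flats.}\label{sec:prelim}
In this section and the next, $G$ is any group acting co-compactly on $X$ by isometries. Write $d_X$ for the metric of $X$. Fix $o\in X$ and $R>0$ such that every orbit meets the closed $R$-ball about $o$.

\subsection{Standard facts}
\begin{enumerate}
\item[(F1)] \cite[Chapter II.9]{BH} The angular metric $\angle$ makes $\bd X$ a complete CAT(1) space. It is lower semi-continuous for the cone topology, and it defines a finer topology, the Tits topology. The associated length metric is $\dT$, with values in $[0,\infty]$, and $\angle=\min\{\dT,\pi\}$. With the metric $\angle$, the boundary of an $n$-flat is the unit sphere of $\RR^n$.

\item[(F2)] \cite[II.2.7]{BH} A non-empty bounded subset of a complete CAT(0) space has a unique circumcenter. So does a non-empty subset of circumradius less than $\pi/2$ in a complete CAT(1) space.

\item[(F3)] \cite[Theorems A and C]{Kle} The number $d$ is finite, and it is the largest topological dimension of a compact subset of $\bdT X$. The space $X$ contains a $(d+1)$-flat.

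\item[(F4)] \cite[\S2.3]{KL}, \cite[II.2.14--15]{BH} Call two flats \emph{parallel} if their Hausdorff distance is finite. The union $P(F)$ of the flats parallel to $F$ is closed and convex. It is isometric to a product $F\times Y$, with $Y$ a proper CAT(0) space, and the flats parallel to $F$ are the slices $F\times\{y\}$.

\item[(F5)] (Bieberbach; see \cite[Theorem 4.2.2]{Thu}) A discrete co-compact group of isometries of $\RR^n$ has a finite-index subgroup of translations, isomorphic to $\ZZ^n$.
\end{enumerate}

Flats $F,F'$ with the same boundary are parallel. Indeed, the distance to $F$ is convex and bounded on each line of $F'$, hence constant on $F'$, and the same holds with $F$ and $F'$ exchanged.

On the boundary of a $(d+1)$-flat, $\dT$ is determined by $\angle$. The two agree if $d\geq1$. If $d=0$, then $\bdT X$ contains no arcs, so distinct points are at infinite Tits distance.

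\begin{lemma}\label{lem:bounded}
If $F$ is a $(d+1)$-flat, then the factor $Y$ in $P(F)=F\times Y$ is bounded. In particular, $\bd P(F)=\bd F$.
\end{lemma}
\begin{proof}
Otherwise the proper space $Y$ contains a ray, and $X$ contains an isometric copy of $\RR^{d+1}\times[0,\infty)$. Its boundary is a $(d+1)$-dimensional hemisphere in $\bdT X$, contrary to (F3).
\end{proof}

\subsection{The enveloping semi-group}
Let $\EE=\{T^\omega:\omega\in\beta G\}$. This is the closure of the image of $G$ in the compact space of all maps $\bd X\to\bd X$, with the topology of pointwise cone convergence. Thus every $t\in\EE$ maps each cone-closed $G$-invariant set into itself.

The map $t\mapsto gt$ is continuous for $g\in G$, so $G\EE\subseteq\EE$. The map $t\mapsto tu$ is continuous for $u\in\EE$, so
\begin{equation}\label{eq:ideal}
\EE u=\overline{Gu}\subseteq\EE.
\end{equation}
Hence $\EE$ is closed under composition. By lower semi-continuity, its elements are $1$-Lipschitz for $\angle$. They do not increase the lengths of paths, so they are $1$-Lipschitz for $\dT$ too.

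\section{Folding the boundary.}\label{sec:fold}

\subsection{Pushing and averaging}
\begin{defn}[Pushing]
For $\xi\in\bd X$ and $s\geq0$, let $\phi^s_\xi(x)$ be the point at distance $s$ from $x$ on the ray from $x$ to $\xi$.
\end{defn}

The map $\phi^s_\xi$ moves every point by $s$. It is $1$-Lipschitz, because the distance between two asymptotic rays is convex and bounded, hence non-increasing. By the definition of the cone topology, $\phi^s_\xi(x)$ is continuous in $\xi$, and so it is jointly continuous in $(x,\xi)$. Finally, $g\phi^s_\xi(x)=\phi^s_{g\xi}(gx)$ for $g\in G$.

Fix an isometric embedding $f_0:\RR^n\to X$, $n\geq1$, with image $F_0$. For each quadruple $\tau=(\xi,s,y,y')$ with $\xi\in\bd X$, $s\geq0$ and $y,y'\in\RR^n$, define the \emph{loss} at $v\in\RR^n$ by
\[
\delta_\tau(v)=|y-y'|-d_X\bigl(\phi^s_\xi f_0(v+y),\,\phi^s_\xi f_0(v+y')\bigr)\ \geq\ 0.
\]

\begin{lemma}[Averaging]\label{lem:average}
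There is an ultra-filter $\alpha$ on the set $\RR^n$ such that $\lim_{v\to\alpha}\delta_\tau(v)=0$ for every $\tau$.
\end{lemma}
\begin{proof}
Let $\tau=(\xi,s,y,y')$ and $w=y'-y$. For all $v\in\RR^n$ and $N\geq1$, the triangle inequality gives
\begin{equation}\label{eq:telescope}
\sum_{j=0}^{N-1}\delta_\tau(v+jw)\leq N|w|-d_X\bigl(\phi^s_\xi f_0(v+y),\,\phi^s_\xi f_0(v+y+Nw)\bigr)\leq 2s.
\end{equation}
The last inequality holds because $f_0(v+y)$ and $f_0(v+y+Nw)$ are $N|w|$ apart, and each is moved by $s$.

Now take finitely many quadruples $\tau_1,\dots,\tau_k$, with corresponding $s_i$ and $w_i$. Put $v=j_1w_1+\dots+j_kw_k$, and average over all $(j_1,\dots,j_k)\in\{0,\dots,N-1\}^k$. Summing over $j_i$ first, we see from \eqref{eq:telescope} that the average of $\delta_{\tau_i}(v)$ is at most $2s_i/N$. So at least one of these $v$ satisfies
\[
\delta_{\tau_1}(v)+\dots+\delta_{\tau_k}(v)\leq\frac{2(s_1+\dots+s_k)}{N}.
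\]
The losses are non-negative and $N$ is arbitrary. Hence the sets $\{v:\delta_\tau(v)<\epsilon\}$, taken over all $\tau$ and all $\epsilon>0$, have the finite intersection property. Let $\alpha$ be an ultra-filter containing them.
\end{proof}

\subsection{The limit flat}
We prove a form of theorem A for flats of every dimension.

\begin{thm}[Folding]\label{thm:fold}
For every flat $F_0\subseteq X$ there are a flat $F$ and $t\in\EE$ such that:
\begin{enumerate}
\item $t|_{\bd F_0}$ is the boundary map of an isometry of $F_0$ onto $F$;
\item $t(\bd X)\subseteq\bd P(F)$.
\end{enumerate}
\end{thm}
\begin{proof}
Take $f_0$ and $\alpha$ as above. For each $v\in\RR^n$ choose $g_v\in G$ with $d_X(g_vf_0(v),o)\leq R$, and set
\[
f(y)=\lim_{v\to\alpha}g_vf_0(v+y),\qquad t\xi=\lim_{v\to\alpha}g_v\xi.
\]
The first limit is taken in the compact ball of radius $R+|y|$ about $o$. It defines an isometric embedding $f:\RR^n\to X$, whose image we call $F$. The second defines $t=T^\omega$, where $\omega$ is the image of $\alpha$ under $v\mapsto g_v$. By continuity and equivariance of pushing,
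\begin{equation}\label{eq:limit}
\phi^s_{t\xi}f(y)=\lim_{v\to\alpha}g_v\,\phi^s_\xi f_0(v+y)
\end{equation}
for all $\xi$, $s$ and $y$.

(1) Let $\xi$ be the endpoint of the ray $s\mapsto f_0(se)$, where $e$ is a unit vector. Then $\phi^s_\xi f_0(v)=f_0(v+se)$, so \eqref{eq:limit} gives $\phi^s_{t\xi}f(0)=f(se)$. Thus $t\xi$ is the endpoint of $s\mapsto f(se)$, and $t|_{\bd F_0}$ is induced by $ff_0^{-1}$.

(2) Let $\xi\in\bd X$ be arbitrary. With $\tau=(\xi,s,y,y')$, equation \eqref{eq:limit} and lemma \ref{lem:average} give
\[
d_X\bigl(\phi^s_{t\xi}f(y),\,\phi^s_{t\xi}f(y')\bigr)=|y-y'|-\lim_{v\to\alpha}\delta_\tau(v)=|y-y'|.
\]
So $\phi^s_{t\xi}(F)$ is a flat. It is within Hausdorff distance $s$ of $F$, and therefore lies in $P(F)$. As this holds for every $s$, the ray from $f(0)$ to $t\xi$ lies in $P(F)$.
\end{proof}

\begin{proof}[Proof of theorem A]
Apply theorem \ref{thm:fold} to $F_0$. By lemma \ref{lem:bounded}, $\bd P(F)=\bd F$. So $t$ maps $\bd X$ to $\bd F$, and it maps $\bd F_0$ isometrically onto $\bd F$. If $M\subseteq\bd X$ is non-empty, cone-closed and $G$-invariant, then $t(M)\subseteq M\cap\bd F$.
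\end{proof}

\section{Geometry of incompressible sets.}\label{sec:inc}
From here on the action of $G$ is geometric. By (F3) and theorem A, we may fix a $(d+1)$-flat $F$ and $t_0\in\EE$ with $t_0(\bd X)=S$, where $S=\bd F$.

\subsection{An incompressible image}
The first part of the next proof is the usual minimal ideal argument of topological dynamics \cite{Ell}.

\begin{lemma}\label{lem:image}
There is $r\in\EE$ whose image $r(\bd X)$ is an incompressible subset of $S$. Moreover, every $G$-invariant maximal incompressible set $A$ is Tits-compact and satisfies $A=r(A)=r(\bd X)$.
\end{lemma}
\begin{proof}
By compactness and Zorn's lemma, $\EE$ has a minimal non-empty closed subset $L$ with $GL\subseteq L$. By \eqref{eq:ideal}, $\EE u=L$ for all $u\in L$. Pick $u\in L$ and put $r=t_0u$, so that $r\in L$ and $r(\bd X)\subseteq S$.

Given $t\in\EE$, we have $tr\in L$, so $t'tr=r$ for some $t'\in\EE$. Thus the $1$-Lipschitz map $t'$ undoes the $1$-Lipschitz map $t$ on $r(\bd X)$. It follows that $t$ preserves distances there, and $r(\bd X)$ is incompressible.

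Now let $A$ be a maximal incompressible set. The elements of $\EE$ are $1$-Lipschitz, so the Tits closure of $A$ is incompressible, and hence equals $A$. Thus $A$ is complete. Since $r$ embeds it isometrically in $S$, it is Tits-compact, and therefore cone-closed.

If $A$ is also $G$-invariant, then $r(A)\subseteq A$. A distance-preserving self-map of a compact metric space is onto, so $A=r(A)\subseteq r(\bd X)$. By maximality, $A=r(\bd X)$.
\end{proof}

\subsection{Fixed points and antipodes}
The following lemma is known. Its proof is the conjugation argument underlying Ruane's results on fixed points at infinity \cite{Rua}.

\begin{lemma}\label{lem:antipode}
If $G$ fixes $z\in\bd X$, then $G$ fixes some $z'\in\bd X$ with $\angle(z,z')=\pi$.
\end{lemma}
\begin{proof}
Since the action is geometric, $G$ has a finite generating set $\Sigma$. Put $D=\max_{\sigma\in\Sigma}d_X(\sigma o,o)$, and let $c$ be the ray from $o$ to $z$. For $\sigma\in\Sigma$ the rays $c$ and $\sigma c$ are asymptotic, so $\sigma$ moves each point of $c$ by at most $D$.

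Choose $g_i\in G$ with $d_X(g_ic(i),o)\leq R$, and put $c_i(s)=g_ic(i+s)$ for $s\geq-i$. These rays all end at $z$. The element $g_i\sigma g_i^{-1}$ moves each point of $c_i$ by at most $D$, so it moves $o$ by at most $D+2R$. Only finitely many elements of $G$ do so. After passing to a subsequence, each $\sigma'=g_i\sigma g_i^{-1}$ is independent of $i$, and the $c_i$ converge to a line $\ell$ with $\ell(\infty)=z$.

The elements $\sigma'$ generate $G$, and they move each point of $\ell$ by at most $D$. So $G$ fixes $z'=\ell(-\infty)$.
\end{proof}

\subsection{The Main Theorem}
\begin{prop}\label{prop:sphere}
If $A$ is a $G$-invariant maximal incompressible set, then $A=S$.
\end{prop}
\begin{proof}
By lemma \ref{lem:image}, $A$ is a non-empty compact subset of $S$, and
\[
\rho=(r|_A)^{-1}\circ r:\bd X\to A
\]
is a retraction which is $1$-Lipschitz for $\angle$. Identify $S$ with the unit sphere of $\RR^{d+1}$, and consider the compact $G$-invariant set
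\[
Z=\{z\in A:\ \angle(z,a)\leq\pi/2\text{ for all }a\in A\}.
\]

Suppose there is a point $\xi\in S\smallsetminus A$. We first show that $Z$ is non-empty. Every $a\in A$ satisfies $\angle(\rho\xi,a)\leq\angle(\xi,a)$, that is, $\langle\rho\xi-\xi,a\rangle\geq0$. So $A$ lies within $\pi/2$ of the point $w=(\rho\xi-\xi)/|\rho\xi-\xi|$ of $S$. Applying $\rho$, we find that $A$ lies within $\pi/2$ of $\rho w$. Thus $\rho w\in Z$.

Next, let $z_1,\dots,z_k\in Z$ be a basis of the linear span of $Z$. For each $p\in Z$, the numbers $\langle p,z_i\rangle$ are non-negative and not all zero. So the compact set $Z$ lies in the open hemisphere $\{p\in S:\langle p,z_1+\dots+z_k\rangle>0\}$, and its circumradius in $\bd X$ is less than $\pi/2$. By (F2), its circumcenter $z\in\bd X$ is fixed by $G$.

Let $z'$ be the fixed point given by lemma \ref{lem:antipode}. Every element of $\EE$ fixes $z'$, so $z'=rz'\in A$. For any $p\in Z$ we now get
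\[
\pi=\angle(z,z')\leq\angle(z,p)+\angle(p,z')<\frac{\pi}{2}+\frac{\pi}{2},
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of theorem B]
Assume (1). By proposition \ref{prop:sphere}, $A=\bd F$, so $G$ permutes the flats parallel to $F$. These are the slices of $P(F)=F\times Y$. The metric of $Y$ is the Hausdorff distance between slices, so $G$ acts on $Y$ by isometries. By lemma \ref{lem:bounded} and (F2), it fixes a point $y\in Y$.

The $(d+1)$-flat $F'=F\times\{y\}$ is then $G$-invariant. It contains an orbit, so it is coarsely dense, and $\bd X=\bd F'=A$. The action of $G$ on $F'$ is geometric, and in particular has finite kernel $N$.

By (F5), the elements acting on $F'$ as translations form a subgroup $G_1$ of finite index. This subgroup is finitely generated, and $G_1/N$ is Abelian. So the $G_1$-conjugates of any $g\in G_1$ lie in the finite set $gN$, and the centralizer of $g$ has finite index in $G_1$. Intersecting over a finite generating set shows that the center of $G_1$ has finite index. The center is thus finitely generated, and it has a free Abelian subgroup $H$ of finite index. This $H$ has finite index in $G$, so $F'/H$ is compact. This proves (2), together with the final assertions of the theorem.

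Conversely, assume (2). Then $\bd X$ is the boundary of a flat, so it is a round sphere, with at least two points, on which the two topologies agree. Thus $\angle$ is cone-continuous, and every $t\in\EE$ preserves $\angle$, and hence $\dT$. So $A=\bd X$ satisfies (1).
\end{proof}

\section{Discussion}\label{sec:disc}
The proof of theorem A uses only that $X$ is proper and that the action is co-compact. Discreteness enters with lemma \ref{lem:antipode}, and theorem B fails without it. For example, let $G$ be the product of the $ax+b$ group and $\RR$, acting on $\mathbb{H}^2\times\RR$. It fixes the semicircle $A=\{\infty\}\ast\bd\RR$ pointwise, so $A$ is incompressible. The powers of a non-trivial translation of the upper half-plane converge on the boundary to a retraction onto $A$, so $A$ is maximal. But there is no coarsely dense flat.

Lemma \ref{lem:image} also recovers theorem D of \cite{GS}:

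\begin{cor}
The set $r(\bd X)$ is a maximal incompressible set, and every incompressible set embeds in it isometrically. In particular, its dimension and volume are the largest possible.
\end{cor}
\begin{proof}
The embeddings are given by $r$. By Zorn's lemma, $r(\bd X)$ lies in a maximal incompressible set $A$, which is Tits-compact by the proof of lemma \ref{lem:image}. Since $r$ maps $A$ isometrically into itself, $A=r(A)\subseteq r(\bd X)$.
\end{proof}

Several ingredients come from earlier work. The operators $T^\omega$ on $\bd X$, the recentering of a flat by group elements, and the plan of playing a circumcenter against Ruane's results are from \cite{GS}. Lemma \ref{lem:image} is close to theorem D there and to \cite[Lemma 3.3]{CLS1}. Pushing towards a boundary point is classical, and isometric pushes are used to find parallel lines in \cite[\S4.2]{CLS2}. The average in lemma \ref{lem:average} is the familiar F{\o}lner average for an Abelian group. Bosch\'e \cite{Bos} combined folding with Bieberbach's theorem in the case of compact $\bdT X$, and the passage from an invariant sphere to a crystallographic action also appears in \cite[\S4.5]{CLS2}.

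What we have not found in the literature is the use of the estimate \eqref{eq:telescope} to fold the whole boundary at once, and the direct argument for proposition \ref{prop:sphere}.

\end{document}
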